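\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\mass}{\operatorname{mass}}

\title{Rotations in two-sided matching markets with random preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable matchings of a marriage market form a distributive lattice. Its elementary steps are cyclic exchanges of partners called rotations. The standard algorithms for enumerating stable matchings, and for optimizing over them, work on the set of rotations.

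\smallbreak
When preferences are uniformly random, the ranks of partners, the number of stable partners and the expected number of stable matchings have been known for over thirty years. Rotations were studied in 1997 by simulation and heuristic arguments, but to our knowledge neither their number nor the distribution of their lengths has been determined rigorously.

\smallbreak
We determine both. A random market with $n$ men and $n$ women has $(1+o(1))\sqrt{\pi n}\,\ln n$ rotations, so this is also the height of its lattice. The length of a typical rotation, divided by $\sqrt n$, has limiting density $\frac{2}{\sqrt\pi}e^{-u^2}$, and rotations are spread uniformly over the logarithmic scale of ranks. The results extend to markets where each person has about $d$ acceptable partners, with $\ln d$ in place of $\ln n$.
\end{abstract}

\section{Introduction}

In a marriage market, $n$ men and $n$ women each rank their acceptable partners. A matching is \emph{stable} if no man and woman would both rather be together than stay as they are. Gale and Shapley \cite{GS62} showed that a stable matching always exists, and that one of them is best for all men at once. There is also one that is best for all women, and there may be many in between.

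Irving and Leather \cite{IL86} described all of them. One moves from a stable matching to a neighbouring one by a \emph{rotation}, in which some couples exchange partners along a cycle. The rotations of a market form a partial order whose downsets correspond to the stable matchings. This representation underlies the algorithms that list all stable pairs or all stable matchings \cite{G87}, and those that find a stable matching of minimum cost \cite{ILG87}. A market can have as many as $n(n-1)/2$ rotations.

The analysis of random markets goes back to Wilson \cite{W72} and Knuth \cite{K76}. With complete uniformly random lists, there are about $n\ln n$ stable pairs \cite{KMP90,P92}, and the expected number of stable matchings is about $e^{-1}n\ln n$ \cite{P89}. These results do not say how the stable pairs are grouped into rotations. The same pairs could be used by $n\ln n/2$ exchanges between two couples, or by $\ln n$ exchanges that move everybody. Om\'ero, Dzierzawa, Marsili and Zhang \cite{ODMZ97} investigated the lengths of rotations with the methods of statistical physics.

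We answer the question rigorously. Theorem~\ref{thm:number} gives the number of rotations, including the leading constant. Theorem~\ref{thm:law} gives the joint distribution of the length of a rotation and of its position in the lattice.

\subsection{Definitions and main theorems}

\emph{Random markets.}
There are $n$ men and $n$ women. Each of the $n^2$ pairs is \emph{acceptable} independently with probability $d/n$. Each person then orders his or her acceptable partners uniformly at random, independently of everybody else. The first person on a list has \emph{rank} $1$. The case $d=n$ is the classical model with complete lists. We assume throughout that $\ln^{20}n\le d\le n$ and that $n$ is large. All constants in $O(\cdot)$ are absolute.

\emph{Stability.}
A matching $\mu$ is a set of disjoint acceptable pairs, and $\mu(p)$ is the partner of person $p$. Everybody prefers an acceptable partner to being single. The matching is stable if there is no acceptable pair whose two members prefer each other to their situation in $\mu$.

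\emph{Rotations.}
Let $\mu$ be stable and let $m$ be a married man. We write $s_\mu(m)$ for the first woman after $\mu(m)$ on his list who prefers him to her situation in $\mu$, if there is one.

\begin{definition}[Rotation]
A cyclic sequence $\rho=((m_1,w_1),\dots,(m_\ell,w_\ell))$ of $\ell\geq 2$ couples of $\mu$ is a \emph{rotation exposed in $\mu$} if $s_\mu(m_i)=w_{i+1}$ for every $i$, with indices modulo $\ell$. To \emph{eliminate} $\rho$ is to marry each $m_i$ to $w_{i+1}$. We write $\R$ for the set of rotations that are exposed in at least one stable matching.
\end{definition}

\begin{definition}[Length and depth]
The \emph{length} of $\rho$ is $|\rho|=\ell$. Its \emph{depth} $D(\rho)$ is the largest rank that a man $m_i$ gives to his new wife $w_{i+1}$. Its \emph{co-depth} $D'(\rho)$ is the largest rank that a woman $w_i$ gives to her old husband $m_i$.
\end{definition}

Our first theorem counts the rotations.

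\begin{theorem}\label{thm:number}
In a random market, $\ \E\,\big|\,|\R|-\sqrt{\pi n}\,\ln d\,\big|=O(\sqrt n\,\ln\ln n)$.
\end{theorem}

The estimate gives the asymptotic value of $|\R|$, in probability and in expectation, whenever $\ln d/\ln\ln n\to\infty$. Here are two cases.
\begin{itemize}
\item \emph{Complete lists.} There are $(1+o(1))\sqrt{\pi n}\,\ln n$ rotations. Counting stable pairs gives only the upper bound $O(n\ln n)$.
\item \emph{Lists of polynomial length.} If $d=n^\alpha$ with $0<\alpha<1$, there are $(\alpha+o(1))\sqrt{\pi n}\,\ln n$ rotations. Shortening the lists by a polynomial factor changes only the constant.
\end{itemize}

The number of rotations is also a geometric parameter of the set of stable matchings.

\begin{corollary}
Assume that $\ln d/\ln\ln n\to\infty$. With high probability, both of the following are $(1+o(1))\sqrt{\pi n}\,\ln d$:
\begin{enumerate}[(1)]
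\item the number of steps in every maximal chain of the lattice of stable matchings;
\item the dimension of the convex hull of the incidence vectors of the stable matchings.
\end{enumerate}
\end{corollary}

\begin{proof}
Both quantities are known to equal $|\R|$. For (1) this is part of Theorem~\ref{thm:IL} below. For (2), see \cite{EMMM14}, or associate with each rotation the vector of its new pairs minus its old pairs. These vectors span the differences of stable matchings. They are linearly independent, because in an elimination order each rotation creates a pair that occurs in no earlier rotation.
\end{proof}

Our second theorem describes the rotations themselves.

\begin{theorem}\label{thm:law}
Let $f:[0,\infty)\to[-1,1]$ be $1$-Lipschitz and let $1\le s\le d$. Then
\[
\E\,\Bigg|\sum_{\rho\in\R:\ D(\rho)\le s} f\Big(\frac{|\rho|}{\sqrt n}\Big)\;-\;2\sqrt n\,\ln s\int_0^\infty f(u)\,e^{-u^2}\,du\Bigg|=O(\sqrt n\,\ln\ln n).
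\]
\end{theorem}

Suppose that $\ln d/\ln\ln n\to\infty$, and pick a rotation $\rho$ uniformly from $\R$. By Theorems~\ref{thm:number} and~\ref{thm:law}, the variables $|\rho|/\sqrt n$ and $\ln D(\rho)/\ln d$ are asymptotically independent. The first has limiting density $\frac2{\sqrt\pi}e^{-u^2}$ on $[0,\infty)$, and the second is asymptotically uniform on $[0,1]$. In particular, the limiting law of the lengths depends neither on $d$ nor on the position in the lattice.

We expect the next term in Theorem~\ref{thm:number} to be $-2\sqrt{\pi n}\,\ln\ln n$, but we do not prove this. We also do not treat unbalanced markets, or lists shorter than $\ln^{20}n$.

\subsection{Related work}

For complete random lists, Wilson \cite{W72} and Knuth \cite{K76} showed that deferred acceptance makes about $n\ln n$ proposals. Knuth, Motwani and Pittel \cite{KMP90} let the proposals continue past the man-optimal matching, and proved that a woman has order $\ln n$ stable husbands. Pittel \cite{P92} found the constant. He also proved that with high probability there are at least $(n/\ln n)^{1/2}$ stable matchings, and that in every stable matching the total ranks of the two sides have product about $n^3$. Lennon and Pittel \cite{LP09} showed that the number of stable matchings has order $n\ln n$ with probability bounded away from zero. We use the method of \cite{KMP90}, which reveals preferences only when a proposal needs them.

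The closest work is that of Om\'ero, Dzierzawa, Marsili and Zhang \cite{ODMZ97}. They studied the statistics of rotation lengths by simulations and scaling arguments, and the prediction that lengths scale like $\sqrt n$ should be credited to them. On the rigorous side, Pittel \cite{P17} bounded the expected total length of the exposed rotations in unbalanced markets, where Ashlagi, Kanoria and Leshno \cite{AKL17} had shown that few people have several stable partners. Markets with shorter random lists are studied by Kanoria, Min and Qian \cite{KMQ21}. In the worst case, rotations are the main tool for bounding the number of stable matchings \cite{KGW18,KWY26}.

Our proof follows Gusfield's search for rotations \cite{G87}, which grows a path and erases its loops. For random walk on a complete graph, the rescaled length of the loop-erased path converges to the Rayleigh process; see Evans, Pitman and Winter \cite{EPW06} and Schweinsberg \cite{S08}. We do not use their theorems, because our walk is biased by thresholds that it changes as it goes. We do use the generator of that process, and the corresponding Poisson equation is the one in Stein's method \cite{S86}.

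\section{Number of rotations: Proof of Theorem~\ref{thm:number}}
\label{sec:number}

Subsection~\ref{sub:search} describes the search for rotations as a random process. Subsection~\ref{sub:regular} states the estimates that the process satisfies with high probability, and deduces a rough bound on the number of rotations it finds.

The main step is in subsection~\ref{sub:drift}. We weight each woman on the search path by her probability of accepting a proposal. The total weight of the path grows at constant speed, and jumps down to a uniform point whenever a rotation is found. A martingale turns this description into a count.

That analysis needs each man to have proposed to few women, so it covers only the first half of the lattice. In subsection~\ref{sub:ends} we cover the second half by exchanging the two sexes, and we show that the two halves fit together. Subsection~\ref{sub:together} concludes.

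We use the following classical facts.

\begin{theorem}[Adapted from \cite{IL86,GI89}]\label{thm:IL}
Eliminating an exposed rotation gives a stable matching, in which the men of the rotation are worse off and its women are better off. Start from the man-optimal stable matching and eliminate exposed rotations in any order until none is left. This ends at the woman-optimal stable matching and uses every rotation of $\R$ exactly once. The sequences obtained in this way are the maximal chains of the lattice. Exchanging the two sexes gives the same rotations, with old and new pairs interchanged.
\end{theorem}

We omit integer parts, and we set
\[
\Lambda=\ln n,\qquad T_0=n\Lambda^3,\qquad T_1=n\sqrt d/\Lambda^{7},\qquad T=n\sqrt d\,\Lambda^3 .
\]
Note that $T_0\le T_1\le T\le n^2$.

\subsection{The search}
\label{sub:search}

Generate the market from independent uniform variables $X_{mw},Y_{mw}\in[0,1]$. The pair $(m,w)$ is acceptable if $X_{mw}\le d/n$. Man $m$ prefers small $X_{mw}$, and woman $w$ prefers small $Y_{mw}$.

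In Algorithm~\ref{alg}, each man proposes to the women in increasing order of $X_{mw}$, and never twice to the same woman. It is convenient to let him continue beyond his acceptable partners; with high probability this does not happen before time $T$. The \emph{value} of a proposal from $m$ to $w$ is $Y_{mw}$. The \emph{threshold} $y_w$ of a woman is the value of her current husband, or $1$ if she is single. A proposal is \emph{accepted} if its value is below her threshold.

\begin{algorithm}[ht]
\caption{Search for rotations, adapted from \cite{MW71,G87}.}
\label{alg}
\textbf{Stage 1.} A single man proposes until he is accepted, and marries the woman who accepts him. Her former husband becomes the proposer. If she was single, a new man starts. The stage ends when everybody is married. During this stage the path is empty.

\smallskip
\textbf{Stage 2.} Keep a \emph{path} of men $(m_1,\dots,m_k)$, with wives $w_1,\dots,w_k$. Initially it consists of the last proposer. Repeatedly, $m_k$ proposes until some woman $w$ accepts. Then:
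\begin{itemize}[nosep]
\item \textbf{Push.} If $w\notin\{w_1,\dots,w_k\}$, append her husband to the path. No marriage changes.
\item \textbf{Cycle.} If $w=w_j$, marry $m_i$ to $w_{i+1}$ for $j\le i<k$, and marry $m_k$ to $w_j$. Cut the path to $(m_1,\dots,m_{j-1})$. If $j=1$, or if $w_j$ prefers $m_{j-1}$ to $m_k$, append $m_k$ again.
\end{itemize}
\end{algorithm}

\emph{Time} $t$ is the number of proposals made so far, in both stages. Given the proposals so far and their values, the next proposal goes to a uniform woman among those the proposer has not tried. Its value is uniform and independent. We write $N_w$ for the number of proposals that $w$ has received, and $z_w$ for their smallest value, with $z_w=1$ if there is none.

\begin{lemma}\label{lem:search}
At all times, $y_w$ lies between the smallest and the second smallest value received by $w$, a missing value counting as $1$. Moreover $y_w=z_w$ unless $w$ is the wife of a man on the path. As long as all proposals involve acceptable pairs, Stage~1 computes the man-optimal stable matching, and each cycle of Stage~2 eliminates an exposed rotation.
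\end{lemma}

\begin{proof}
Stage~1 is deferred acceptance \cite{GS62,MW71}. In Stage~2, each push and each cycle preserves the following invariants.
\begin{itemize}[nosep]
\item A man off the path made his last proposal to his wife.
\item For $i<k$, the last proposal of $m_i$ went to $w_{i+1}$, and she prefers him to her husband.
\item Every other proposal made so far came from the woman's husband or from a man she likes less.
\end{itemize}
These give the claims on $y_w$. They also give $s_\mu(m_i)=w_{i+1}$ for $i<k$, and $s_\mu(m_k)=w$ when $w$ accepts.
\end{proof}

\subsection{Regular times}
\label{sub:regular}

Let $\lambda_t=\max(t/n,\Lambda)$.

\begin{definition}[Regular time]
Fix two constants $A$ and $B$. Time $t$ is \emph{regular} if all of the following hold.
\begin{enumerate}[(R1),nosep]
\item No man has made more than $\lambda_t\Lambda^4$ proposals.
\item The path has at most $n/2$ men.
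\item Every woman has $|N_w-t/n|\le A\sqrt{\lambda_t\Lambda}$.
\item Every woman has $y_w\le B\Lambda/\lambda_t$, and at least $0.99n$ women have $y_w\ge 1/(B\lambda_t)$.
\item If $t\ge T_0$, then $\sum_w z_w$ and $\sum_w z_w^2$ are within a factor $1\pm B/\Lambda$ of $n/\lambda_t$ and $2n/\lambda_t^2$ respectively.
\end{enumerate}
Let $\tau$ be the first time that is not regular. It is a stopping time.
\end{definition}

By (R1), no man runs out of women before time $\min(\tau,T)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:regular}
The constants $A,B$ can be chosen so that $\P[\tau\le T]\le n^{-5}$, and so that for $n\le t\le T$ and $p\in\{1,2\}$,
\begin{equation}\label{eq:moment}
\E\Big[\one_{t<\tau}\sum_w y_w^p\Big]=O\big(n\,(n/t)^p\big)\qquad\text{(thresholds at time $t$)}.
\end{equation}
\end{lemma}

\begin{definition}[Weights]
At time $t$, define
\[
\delta_t=\frac{\sqrt{2n}}{t},\qquad a_w=\frac{t\,y_w}{n\sqrt{2n}},\qquad x_t=\sum_{i=1}^k a_{w_i}.
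\]
We call $a_w$ the \emph{weight} of $w$. If proposal $t+1$ closes a cycle $c$ at $w_j$, its \emph{mass} is $\mass(c)=\sum_{i\ge j}a_{w_i}$ and its length is $|c|=k-j+1$. We write $\C(t)$ for the set of cycles closed by the first $\min(t,\tau)$ proposals.
\end{definition}

The normalization gives $y_w/n=\delta_t a_w$. At a regular time, (R4) shows that every weight is at most $\varepsilon:=B\Lambda/\sqrt n$.

\begin{lemma}\label{lem:rough}
For $n\le t\le t'\le T$ we have $\E\,|\C(t')\setminus \C(t)|=O\big(\sqrt n\,(1+\ln(t'/t))\big)$. Also $\C(n)=\emptyset$.
\end{lemma}

\begin{proof}
Stage~1 takes at least $n$ proposals, so $\C(n)=\emptyset$. For the first claim it suffices to treat $t'\le 2t$. Let $K=|\C(t')\setminus\C(t)|$.

In this proof we keep the factor $t$ in the weights fixed, while thresholds continue to change. Weights are still at most $\varepsilon$ at regular times. By (R1), the next proposal is accepted by $w$ with probability at most $2\delta_t a_w$.

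The women at whom a cycle of mass at most $1$ can close have total weight at most $1$. So the expected number of these cycles is at most $2\delta_t\cdot t=O(\sqrt n)$.

The number of other cycles is at most the total weight removed from the path. That weight comes from three sources.
\begin{itemize}[nosep]
\item The path at time $t$ has expected weight $O(\sqrt n)$, by \eqref{eq:moment} with $p=1$.
\item Pushes add expected weight at most $2\delta_t\sum_w a_w^2$ per proposal. By \eqref{eq:moment} with $p=2$, they add $O(\sqrt n)$ in total.
\item The start of Stage~2, and each man appended again after a cycle, add at most $\varepsilon$ each.
\end{itemize}
Hence $\E K\le O(\sqrt n)+\varepsilon\,\E K$. Since $\varepsilon\to0$, the lemma follows.
\end{proof}

\subsection{The weight of the path}
\label{sub:drift}

Consider a time $t$ with $T_0\le t<\min(T_1,\tau)$. By (R3) every woman has received a proposal, so Stage~1 is over. Let $Q$ be the set of women that the proposer has already tried. Call a woman \emph{free} if she is neither in $Q$ nor in $\{w_1,\dots,w_k\}$. Set
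\[
S_1=\sum_{w\text{ free}}a_w,\qquad S_2=\sum_{w\text{ free}}a_w^2,\qquad \beta=\sqrt{2/n}.
\]

\begin{lemma}\label{lem:step}
At such a time, the next proposal is accepted by a given $w\notin Q$ with probability $\theta\delta_ta_w$, where $\theta=1+O(n^{-1/2})$ does not depend on $w$. Furthermore,
\[
\sum_{w\in Q}a_w=O(\Lambda^{-2}),\qquad S_1=O(\sqrt n),
\]
and both $\beta S_1$ and $S_2$ equal $1+O((1+x_t)/\Lambda)$.
\end{lemma}

\begin{proof}
By (R1), $|Q|\le\lambda_t\Lambda^4\le\sqrt n/\Lambda^3$. This gives the estimate of $\theta=n/(n-|Q|)$, and it gives $\sum_{w\in Q}a_w\le\varepsilon|Q|=O(\Lambda^{-2})$.

Let $\hat a_w=tz_w/(n\sqrt{2n})$. By Lemma~\ref{lem:search}, $\hat a_w\le a_w$, with equality for free women. By (R5), the sums $\beta\sum_w\hat a_w$ and $\sum_w\hat a_w^2$ are both $1+O(1/\Lambda)$. The women who are not free contribute at most $x_t+1$ to $\sum_w\hat a_w$, and at most $\varepsilon(x_t+1)$ to $\sum_w\hat a_w^2$.
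\end{proof}

In particular, the next proposal closes a cycle with probability at least $\delta_t(x_t-1)$. Lemma~\ref{lem:rough} bounds the expected number of cycles by $O(\sqrt n\Lambda)$, and $\sum_{T_0\le t<T_1}\delta_t=O(\sqrt n\Lambda)$. Therefore
\begin{equation}\label{eq:W}
W:=\E\sum_{T_0\le t<\min(T_1,\tau)}\delta_t\,(1+x_t)=O(\sqrt n\,\Lambda).
\end{equation}

Lemma~\ref{lem:step} suggests reading $\delta_t$ as an increment of time. On that clock, $x_t$ grows at speed about $1$, and at rate about $x_t$ it jumps to a nearly uniform point of $[0,x_t]$. The next lemma draws the consequence that we need.

\begin{lemma}\label{lem:main}
Let $\varphi:[0,\infty)\to[-1,1]$ be $1$-Lipschitz, and let $\kappa=\int_0^\infty\varphi(u)e^{-u^2/2}\,du$. For $T_0\le t^*\le T_1$,
\[
\E\,\Big|\sum_{c\in\C(t^*)}\varphi(\mass(c))-\kappa\sqrt{2n}\,\ln(t^*/n)\Big|=O(\sqrt n\,\ln\Lambda).
\]
\end{lemma}

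\begin{proof}
Define
\[
h(x)=-e^{x^2/2}\int_x^\infty\varphi(u)e^{-u^2/2}\,du,\qquad g(x)=\int_0^xh(u)\,du .
\]
Then $h(0)=-\kappa$ and $h'(x)=xh(x)+\varphi(x)$. The usual Gaussian tail bounds give $|h(x)|\le\min(2,1/x)$. Hence $|h'|\le2$ and $|g(x)|=O(\ln(2+x))$. The weight of the path is $O(n\varepsilon)$, so every value of $g$ used below is $O(\Lambda)$.

For $0\le u\le x$, put $\psi_x(u)=\varphi(x-u)+g(x)-g(u)$. This function is $3$-Lipschitz in $u$. The differential equation for $h$ gives
\begin{equation}\label{eq:poisson}
\int_0^x\psi_x(u)\,du=\int_0^x\big(\varphi(u)+uh(u)\big)\,du=h(x)+\kappa .
\end{equation}

Let $Z_t=\sum_{c\in\C(t)}\varphi(\mass(c))-g(x_t)$. Fix a time $t$ with $T_0\le t<\min(t^*,\tau)$, and write $x=x_t$. We compute the conditional expectation of $Z_{t+1}-Z_t$ given the past. We first keep the factor $t$ in the weights, and then change it to $t+1$.

\emph{Pushes.} A push of $w$ changes $x$ to $x+a_w$, and $g(x+a_w)-g(x)=h(x)a_w+O(\varepsilon a_w)$. By Lemma~\ref{lem:step}, pushes contribute
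\[
-\theta\delta_t\,\big(h(x)+O(\varepsilon)\big)\,S_2=-\delta_t\Big(h(x)+O\Big(\frac{1+x}{\Lambda}\Big)\Big).
\]

\emph{Cycles.} Let $u_j=\sum_{i<j}a_{w_i}$. A cycle at $w_j$ has mass $x-u_j$, and it leaves a path whose weight is in $[u_j,u_j+\varepsilon]$. So cycles contribute
\[
\theta\delta_t\sum_{j:\ w_j\notin Q}a_{w_j}\big(\psi_x(u_j)+O(\varepsilon)\big).
\]
Since $\psi_x=O(\Lambda)$, adding the terms with $w_j\in Q$ changes the sum by $O(1/\Lambda)$. The full sum is a Riemann sum for \eqref{eq:poisson} with mesh at most $\varepsilon$, so it is within $O(\varepsilon x)$ of the integral. Replacing $\theta$ by $1$ costs $O(x\Lambda/\sqrt n)$. The contribution of cycles is therefore
\[
\delta_t\Big(h(x)+\kappa+O\Big(\frac{1+x}{\Lambda}\Big)\Big).
\]

\emph{Rescaling.} Changing $t$ to $t+1$ multiplies all weights by $1+1/t$. Since $|h(u)|\le1/u$, this changes $g$ by at most $1/t=\delta_t/\sqrt{2n}$.

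\smallskip
The terms $h(x)$ cancel, and we obtain
\[
\E[Z_{t+1}-Z_t\mid\text{past}]=\kappa\delta_t+O\big(\delta_t(1+x_t)/\Lambda\big).
\]
Apart from the rescaling, a push of $w$ changes $Z$ by $O(a_w)$ and a cycle changes it by $O(\Lambda)$. Hence
\[
\E[(Z_{t+1}-Z_t)^2\mid\text{past}]=O\big(\Lambda^2\delta_t(1+x_t)\big).
\]

Now sum over $T_0\le t<\min(t^*,\tau)$ and use \eqref{eq:W}. The errors in the drift have expected total $O(W/\Lambda)=O(\sqrt n)$. The martingale part has second moment $O(\Lambda^2W)$, so its expected absolute value is $O(n^{1/4}\Lambda^{3/2})$. The two boundary values of $g$ are $O(\Lambda)$. The event $\tau\le T$ contributes $o(1)$, and outside it the main terms add up to $\kappa\sqrt{2n}\ln(t^*/T_0)+o(1)$.

Finally, $\ln(T_0/n)=3\ln\Lambda$, and $\E|\C(T_0)|=O(\sqrt n\ln\Lambda)$ by Lemma~\ref{lem:rough}.
\end{proof}

\subsection{Searching from both ends}
\label{sub:ends}

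A rotation whose depth and co-depth are both small would form a cycle in a very sparse random graph. This is what separates the two halves of the lattice.

\begin{lemma}\label{lem:sparse}
If $rr'\le d/\Lambda$, the expected number of rotations with $D(\rho)\le r$ and $D'(\rho)\le r'$ is $O(1)$.
\end{lemma}

\begin{proof}
Let $H$ be the graph of acceptable pairs in which the man gives rank at most $r$ and the woman gives rank at most $r'$. In a rotation, each man prefers his old wife and each woman prefers her new husband. So the old and new pairs of a rotation as in the statement form a cycle of $H$. Distinct rotations give distinct cycles.

By the Chernoff bound, everybody has at least $d/2$ acceptable partners except with probability $n^{-10}$. Since $|\R|\le n^2$, we may ignore the exception. Given the acceptable pairs, two specified acceptable women are both among a man's first $r$ choices with probability at most $(2r/d)^2$. The same holds for women, with $r'$. The expected number of cycles of $H$ is thus at most
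\[
\sum_{\ell\ge2}n^{2\ell}\Big(\frac dn\Big)^{2\ell}\Big(\frac{2r}d\Big)^{2\ell}\Big(\frac{2r'}d\Big)^{2\ell}\le\sum_{\ell\ge2}\Big(\frac4\Lambda\Big)^{2\ell}=O(1).\qedhere
\]
\end{proof}

Let $\G$ be the event that the following all hold:
\begin{itemize}[nosep]
\item $\tau>T$;
\item everybody has at least $d/2$ acceptable partners;
\item for every woman and every $y\in[0,1]$, at most $2dy+\Lambda^2$ acceptable men have value at most $y$.
\end{itemize}
Then $\P[\G]\geq 1-2n^{-5}$. This follows from Lemma~\ref{lem:regular} and the Chernoff bound, applied for the third condition at the multiples of $1/d$.

On $\G$, no man makes more than $\sqrt d\,\Lambda^7\le d/2$ proposals by time $T$. So all proposals are acceptable, and Lemma~\ref{lem:search} lets us regard $\C(t)$ as a subset of $\R$ for $t\le T$.

The distribution of the market is invariant under exchanging the sexes. We can therefore also run the search with the women proposing. It produces sets $\C'(t)$ and an event $\G'$, for which all the results above hold. By Theorem~\ref{thm:IL}, on $\G'$ we may regard $\C'(t)$ as a subset of $\R$ too. Lengths are unchanged, while depth and co-depth are interchanged.

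For $1\le s\le\sqrt d$, define
\[
t_+(s)=ns\Lambda^3,\qquad t_-(s)=\begin{cases}ns/\Lambda^7&\text{if }s\ge\Lambda^{10},\\0&\text{otherwise.}\end{cases}
\]
Then $t_+(s)\le T$, and $t_-(s)$ is either $0$ or in $[T_0,T_1]$.

\begin{lemma}\label{lem:ends}
Let $1\le s\le\sqrt d$. On $\G\cap\G'$, consider the symmetric differences
\[
\{\rho:D(\rho)\le s\}\ \triangle\ \C(t_-(s))\qquad\text{and}\qquad\{\rho:D(\rho)>d/s\}\ \triangle\ \C'(t_-(s)).
\]
Both have expected size $O(\sqrt n\ln\Lambda)$, counting size $0$ outside that event.
\end{lemma}

\begin{proof}
Write $t_\pm=t_\pm(s)$. We first show that on $\G$,
\begin{equation}\label{eq:two}
\rho\in\C(t_-)\ \Rightarrow\ D(\rho)\le s/\Lambda,\qquad\qquad\rho\notin\C(t_+)\ \Rightarrow\ D'(\rho)\le d/(s\Lambda).
\end{equation}
The first implication follows from (R1). For the second, (R4) shows that at time $t_+$ every threshold is at most $B/(s\Lambda^2)$. So every woman has a husband of rank at most $2Bd/(s\Lambda^2)+\Lambda^2\le d/(s\Lambda)$. If $\rho$ has not been eliminated yet, Theorem~\ref{thm:IL} shows that it is exposed when the eliminations are continued. Women only improve in the meantime, so their old husbands in $\rho$ satisfy the same bound.

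By \eqref{eq:two}, every rotation of $\C(t_-)$ has depth at most $s$. A rotation of depth at most $s$ outside $\C(t_+)$ has co-depth at most $d/(s\Lambda)$, and Lemma~\ref{lem:sparse} bounds the expected number of these by $O(1)$. Lemma~\ref{lem:rough} gives $\E|\C(t_+)\setminus\C(t_-)|=O(\sqrt n\ln\Lambda)$. This proves the first bound.

For the second bound, apply \eqref{eq:two} with the sexes exchanged. Every rotation of depth greater than $d/s$ belongs to $\C'(t_+)$. A rotation of $\C'(t_-)$ has co-depth at most $s/\Lambda$, so by Lemma~\ref{lem:sparse} only $O(1)$ of these have depth at most $d/s$, in expectation. We conclude with Lemma~\ref{lem:rough} as before.
\end{proof}

\subsection{Putting everything together}
\label{sub:together}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
All the sets involved have at most $n^2$ elements, so the complement of $\G\cap\G'$ contributes $o(1)$. Take $s=\sqrt d$, so that $t_-(s)=T_1$. The sets $\{D\le\sqrt d\}$ and $\{D>\sqrt d\}$ partition $\R$. Lemma~\ref{lem:ends} then gives
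\[
\E\,\big|\,|\R|-|\C(T_1)|-|\C'(T_1)|\,\big|=O(\sqrt n\ln\Lambda).
\]
Apply Lemma~\ref{lem:main} with $\varphi=1$, for which $\kappa=\sqrt{\pi/2}$. Up to an expected error of $O(\sqrt n\ln\Lambda)$, each of $|\C(T_1)|$ and $|\C'(T_1)|$ equals
\[
\sqrt{\pi n}\,\ln(T_1/n)=\tfrac12\sqrt{\pi n}\,\ln d-7\sqrt{\pi n}\,\ln\Lambda .\qedhere
\]
\end{proof}

\section{Length and depth of rotations: Proof of Theorem~\ref{thm:law}}

Lemma~\ref{lem:main} gives the distribution of the masses of the cycles. By Lemma~\ref{lem:step}, a pushed woman has mean weight $S_2/S_1\approx\beta$, so a cycle of length $\ell$ should have mass about $\beta\ell$. The difficulty is that the women of a cycle are selected by a loop erasure that depends on their weights. In subsection~\ref{sub:mass} we handle this with a bound that holds for all runs of consecutive pushes at once. Subsection~\ref{sub:law} concludes.

\subsection{Comparing mass and length}
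\label{sub:mass}

\begin{lemma}\label{lem:mass}
We have $\displaystyle\ \E\sum_{c\in\C(T_1)\setminus\C(T_0)}\big|\mass(c)-\beta|c|\big|=O(\sqrt n)$.
\end{lemma}

\begin{proof}
We only consider the proposals made from time $T_0$ until time $\min(T_1,\tau)$. Let $K$ be the number of cycles among them, and let $I$ be the number of pushes. Lemma~\ref{lem:rough} gives $\E K=O(\sqrt n\Lambda)$. Lemma~\ref{lem:step} and \eqref{eq:W} give $\E I=O(\sqrt n\,W)=O(n\Lambda)$.

Call each stay of a woman in the list $w_1,\dots,w_k$ an \emph{entry}. A cycle $c$ ends $|c|$ entries. The quantity $\mass(c)-\beta|c|$ is the sum, over those entries, of the final weight minus $\beta$.

A woman's threshold is constant during an entry, so her weight changes only by rescaling. The total increase over all entries is at most $\sum_t(x_t+\varepsilon)/t$, whose expectation is $O(W/\sqrt n)=O(\Lambda)$. We may thus replace final weights by initial weights.

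The entries present at time $T_0$ contribute at most $x_{T_0}+\beta n$. This has expectation $O(\sqrt n)$ by \eqref{eq:moment}. The entries created by appending a man again after a cycle contribute at most $(\varepsilon+\beta)K$, with expectation $O(\Lambda^2)$.

It remains to treat the entries created by pushes. Number them $1,\dots,I$ in order of time. Let $b_i$ be the initial weight of entry $i$, and let $\beta_i$ be the value of $S_2/S_1$ just before that push. A proposal is a push with probability $\theta\delta_tS_1$. So Lemma~\ref{lem:step} and \eqref{eq:W} give
\[
\E\sum_{i\le I}|\beta_i-\beta|=\E\sum_t\theta\delta_t\,|S_2-\beta S_1|=O(W/\Lambda)=O(\sqrt n).
\]

Given the past, and given that the next proposal is a push, the pushed weight has mean $S_2/S_1$. Hence the $b_i-\beta_i$ are martingale differences bounded by $\varepsilon$. We extend this sequence by zeros after index $I$. By Azuma's inequality and a union bound, with probability at least $1-n^{-10}$ every interval $J\subseteq\{1,\dots,n^2\}$ satisfies
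\begin{equation}\label{eq:azuma}
\Big|\sum_{i\in J}(b_i-\beta_i)\Big|\le6\varepsilon\sqrt{|J|\Lambda}.
\end{equation}
The exceptional event contributes $o(1)$.

The pushed entries currently on the path appear in increasing order. Group them into maximal blocks of consecutive indices. A push starts a new block only if it is the first push, or if a cycle has occurred since the previous push. So at most $K+1$ blocks are ever started. A cycle removes some whole blocks, and a final segment of at most one more block.

It follows that the pushed entries removed by the cycles split into at most $2K+1$ disjoint intervals, each contained in one cycle. By \eqref{eq:azuma} and the Cauchy--Schwarz inequality, their total contribution is at most $6\varepsilon\sqrt{\Lambda(2K+1)I}$. Applying Cauchy--Schwarz once more, its expectation is $O(n^{1/4}\Lambda^{5/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}
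\label{sub:law}

\begin{proof}
Put $F=\int_0^\infty f(u)e^{-u^2}\,du$ and $\varphi(x)=f(x/\sqrt2)$. In Lemma~\ref{lem:main} this gives $\kappa=\sqrt2\,F$, and $\varphi(\beta|c|)=f(|c|/\sqrt n)$.

Since $\varphi$ is $1$-Lipschitz, Lemma~\ref{lem:mass} lets us replace $\mass(c)$ by $\beta|c|$ for the cycles outside $\C(T_0)$. The cycles of $\C(T_0)$ contribute $O(\sqrt n\ln\Lambda)$ in expectation, by Lemma~\ref{lem:rough}. Hence, for $1\le s\le\sqrt d$,
\begin{equation}\label{eq:half}
\E\,\Big|\sum_{c\in\C(t_-(s))}f(|c|/\sqrt n)-2F\sqrt n\,\ln s\Big|=O(\sqrt n\ln\Lambda).
\end{equation}
If $t_-(s)=0$, this holds simply because $\ln s\le10\ln\Lambda$. The same estimate holds for $\C'$.

For $s\le\sqrt d$, the theorem follows from \eqref{eq:half} and the first bound of Lemma~\ref{lem:ends}.

For $s>\sqrt d$, use the second bound of Lemma~\ref{lem:ends} with the parameters $\sqrt d$ and $d/s$. Up to the same expected error, the sum of $f(|\rho|/\sqrt n)$ over $\{D>\sqrt d\}$ is $2F\sqrt n\ln\sqrt d$, and the sum over $\{D>s\}$ is $2F\sqrt n\ln(d/s)$. The sum over $\{D\le s\}$ is therefore
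\[
2F\sqrt n\,\big(\ln\sqrt d+\ln\sqrt d-\ln(d/s)\big)=2F\sqrt n\,\ln s,
\]
up to an expected error of $O(\sqrt n\ln\Lambda)$.
\end{proof}

\appendix

\section{Proof from subsection~\ref{sub:regular}}
\label{app}

We use Freedman's inequality \cite{F75} in the following form. Suppose that a sequence of adapted events has conditional probabilities $p_0,p_1,\dots$ with $\sum_i p_i\le v$ surely. Then the number of events that occur differs from $\sum_i p_i$ by more than $u$ with probability at most $2\exp(-u^2/(2v+2u/3))$.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Take $A=101$, and let $B$ be a sufficiently large constant. Time $0$ is regular. We show that each of (R1)--(R5) is unlikely to fail at time $\tau$ when $\tau\le T$. In doing so we use only the regularity of the earlier times. Recall that $\lambda_t\le\sqrt n\,\Lambda^3$ for $t\le T$.

\medskip
\emph{Condition (R3).}
Fix a woman $w$. Let $p_i$ be the conditional probability that proposal $i+1$ goes to her, for $i<\min(\tau,T)$. It is $0$ if the proposer has already tried her. Otherwise it lies between $1/n$ and $(1+n^{-1/3})/n$, by (R1).

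Let $t\le\min(\tau,T)$. By (R3) at time $t-1$, only $O(\lambda_t)$ men have tried her by then. By (R1), they have made $O(\lambda_t^2\Lambda^4)$ proposals altogether. This bounds the number of $i<t$ with $p_i=0$, so
\begin{equation}\label{eq:comp}
\sum_{i<t}p_i=\frac tn+O(\lambda_tn^{-1/3}).
\end{equation}
The error term is $o(\sqrt{\lambda_t})$. For each fixed $t\le T$, apply Freedman's inequality to the process stopped at $\tau$, with $v=2\lambda_t$ and $u=100\sqrt{\lambda_t\Lambda}$. Then take a union bound over $w$ and $t$. Except with probability $n^{-10}$, condition (R3) holds at all times up to and including $\min(\tau,T)$.

\medskip
\emph{Conditions (R4) and (R5).}
List the values received by $w$ in order of arrival, and extend the list with fresh uniform variables. Each proposal reveals a new variable $Y_{mw}$, so all entries of all these lists are independent and uniform. Let $M_{w,k}$ and $M'_{w,k}$ be the smallest and second smallest of her first $k$ entries, with the value $1$ if they do not exist. By Lemma~\ref{lem:search},
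\[
z_w=M_{w,N_w}\le y_w\le M'_{w,N_w}.
\]
Except with probability $n^{-10}$, the following hold for all $1\le k\le n$.
\begin{itemize}
\item Every woman has $M'_{w,k}\le30\Lambda/k$. Indeed $\P[M'_{w,k}>y]\le(1+ky)e^{-(k-1)y}$.
\item At least $0.99n$ women have $M_{w,k}\ge1/(200k)$. Indeed each woman fails independently with probability at most $0.005$.
\item The sums $\sum_wM_{w,k}$ and $\sum_wM_{w,k}^2$ are within a factor $1\pm1/\Lambda$ of their means, which are $n/(k+1)$ and $2n/((k+1)(k+2))$. This is Hoeffding's inequality, after truncating $M_{w,k}$ at $30\Lambda/k$.
\end{itemize}

Suppose that these hold, and that (R3) holds at time $t$. Then $N_w\le102\lambda_t$ for every $w$, which gives the lower bound in (R4). If $t/n\ge4A^2\Lambda$, then $N_w\ge\lambda_t/2$, so $y_w\le60\Lambda/\lambda_t$. Otherwise $y_w\le1\le4A^2\Lambda/\lambda_t$. This gives the upper bound in (R4). If $t\ge T_0$, then $N_w=\lambda_t(1+O(1/\Lambda))$ uniformly in $w$. Since $M_{w,k}$ is monotone in $k$, (R5) follows.

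\medskip
\emph{Condition (R2).}
Consider a regular time at which the path has at least $n/4$ men. Among $w_1,\dots,w_{n/10}$, at least $0.08n$ women have threshold at least $1/(B\lambda_t)$ and have not been tried by the proposer. So with probability at least $0.08/(B\lambda_t)$, the next proposal cuts the path to at most $n/10$ men. It is accepted with probability at most $B\Lambda/\lambda_t$. Given that it is accepted, it therefore makes such a cut with probability at least $0.08/(B^2\Lambda)$.

Each accepted proposal adds at most one man to the path. For (R2) to fail at time $\tau$, there must be $n/4-1$ successive accepted proposals in the above situation, none of which makes such a cut. A union bound over the starting time bounds the probability by $T\exp(-\Omega(n/\Lambda))$.

\medskip
\emph{Condition (R1).}
Call a \emph{turn} a maximal block of consecutive proposals by the same man within one stage. At a regular time, at least $0.48n$ women have threshold at least $1/(B\lambda_t)$, are not among $w_1,\dots,w_k$, and have not been tried by the proposer. If one of them accepts, the turn ends. So the next proposal ends the turn with probability at least $0.48/(B\lambda_t)$.

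Since $\lambda_t$ is nondecreasing, a union bound shows the following, except with probability $n^{-10}$. For every $t\le\min(\tau,T)$, no turn contains more than $100B\lambda_t\Lambda+1$ of the first $t$ proposals.

Now fix a man $m$. Apart from his first turn and the first turn of Stage~2, each of his turns starts just after another man is accepted by the last woman that $m$ tried. This is clear in Stage~1, and in Stage~2 it follows from the invariants in the proof of Lemma~\ref{lem:search}. At a regular time $t$, such an acceptance has probability at most $2B\Lambda/(n\lambda_t)$. These bounds sum over $t<T$ to at most $2B\Lambda(1+\ln T)\le6B\Lambda^2$.

By Freedman's inequality and a union bound, except with probability $n^{-10}$ every man has at most $12B\Lambda^2+2$ turns by time $\min(\tau,T)$. Each man has then made $O(\lambda_t\Lambda^3)$ proposals by any time $t\le\min(\tau,T)$, and (R1) holds.

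Adding the failure probabilities gives $\P[\tau\le T]\le n^{-5}$.

\medskip
\emph{The moment bound.}
Let $n\le t\le T$. The error term in \eqref{eq:comp} is $o(t/n)$. Freedman's inequality with $v=2t/n$ and $u=t/(4n)$ gives
\[
\P\big[t<\tau\text{ and }N_w<t/(2n)\big]\le2e^{-ct/n}
\]
for an absolute constant $c>0$. If $N_w\ge t/(2n)$, then $y_w\le M'_{w,k}$ with $k=\lceil t/(2n)\rceil$. For $p\in\{1,2\}$ we have $\E[(M'_{w,k})^p]=O(k^{-p})$. Since $y_w\le1$ always,
\[
\E[\one_{t<\tau}\,y_w^p]\le O\big((n/t)^p\big)+2e^{-ct/n}=O\big((n/t)^p\big).
\]
Summing over $w$ proves \eqref{eq:moment}.
\end{proof}

\end{document}
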